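\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{Im}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tD}{\mathbb{D}}

\title{A short proof of the geometric realization of socle-projective
categories for posets of type $\mathbb{D}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

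\begin{document}
\maketitle

\begin{abstract}
Bravo Rios, Schiffler and Serna proved that the socle-projective modules over a
poset of type $\tD$ form a category equivalent to the category of sp-arcs of a
punctured polygon. We give a shorter proof of their theorem. A single maximal
rank property of indecomposable representations of Dynkin quivers turns both the
condition on the socle and the conditions imposed by the alien arrows into
inequalities between dimensions, so no explicit description of the
indecomposable representations is needed. The fans of the triangulation are
determined by comparing the lengths of neighbouring arcs.
\end{abstract}

\section{Introduction}

Caldero, Chapoton and Schiffler \cite{CCS} described the representations of a
quiver of type $\tA$ by diagonals of a polygon. Schiffler \cite{Sch} constructed
the analogous category $\CC$ in type $\tD$ from the arcs of a punctured polygon.
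For a triangulation $T$ whose quiver is a Dynkin quiver $Q$, his model and a
theorem of Buan, Marsh and Reiten \cite{BMR} give an equivalence
$\varphi_T\colon\CC/T\to\rep Q$.

These models also apply to posets. The relevant category is the category
$\md_{sp}(\Bbbk\PP)$ of socle-projective modules over the incidence algebra of a
poset $\PP$, which Simson \cite{Sim} studied in terms of peak spaces. Schiffler
and Serna \cite{SS} realized it by diagonals for posets of type $\tA$. Bravo Rios,
Schiffler and Serna \cite{BSS} then treated posets of type $\tD$, which arise from
a quiver $Q$ of type $\tD_n$ and a set $F$ of additional, or alien, arrows. Their
main theorem \cite[Theorem 4.17]{BSS} says that $\varphi_T$ induces an equivalence
\[
\Theta\colon(\CC/T)_F\longrightarrow\md_{sp}(\Bbbk\PP),
\]
where $(\CC/T)_F$ consists of the direct sums of the so-called sp-arcs.

In this paper we give a simpler proof of that theorem (Theorem \ref{main}). The
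proof in \cite{BSS}, which is the only earlier one we know, works with the
explicit linear maps of the indecomposable representations of $Q$. It follows
three distinguished lines in a plane through one case analysis for the socle
\cite[Proposition 4.12]{BSS} and another for the alien arrows
\cite[Lemma 4.16]{BSS}. We replace both by one observation
(Lemma \ref{lem:rank}). Let $N$ be indecomposable with dimension vector $d$, let
$U(x)$ be the set of sinks reachable from a vertex $x$, and let $s\to t$ be an
alien arrow below a sink $z$. Then each of the maps
\[
N_x\longrightarrow\bigoplus_{u\in U(x)}N_u,
\qquad\qquad
N_s\oplus N_t\longrightarrow N_z
\]
is injective or surjective. It follows at once that $N$ comes from a
socle-projective $\Bbbk\PP$-module exactly when
\[
d_x\le\sum_{u\in U(x)}d_u
\qquad\text{and}\qquad
\min(d_s+d_t,\,d_z)\le d_t
\]
for all vertices and all alien arrows. The second simplification concerns the
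fans of $T$, which enter the definition of an sp-arc. We use that an arrow of $Q$
is an irreducible map between projectives, and hence an elementary move between
arcs. This takes the place of the study of triangles, of configurations at the
puncture and of cancelling $2$-cycles in \cite[Lemma 4.5]{BSS}.

The definitions, and the plan of restricting to $Q$ and identifying the image,
are those of \cite{BSS}. The statements of Lemma \ref{lem:alien},
Proposition \ref{prop:res} and Lemma \ref{lem:fans} also come from there. We
prove all three, and no result of \cite{BSS} or \cite{SS} is assumed. Our proof of
Proposition \ref{prop:res} is a condensed form of theirs, phrased through
Simson's description of a module as a family of subspaces. Lemma \ref{lem:rank} is
a variant for paths of the maximal rank property that Wiedemann \cite{Wie} proved
for the arrows at a vertex of a real root representation. The connection between
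maximal rank and the vanishing of $\Hom$ or $\Ext^1$ is also known; see for
instance \cite{DK}.

Section \ref{sec:prelim} states the standard results that we use and proves the
maximal rank lemma. Section \ref{sec:posets} describes the socle-projective
modules by inequalities. Section \ref{sec:equiv} shows that the sp-arcs are
described by the same inequalities and concludes the proof.

\section{Preliminaries}\label{sec:prelim}

We work with finite-dimensional modules over an algebraically closed field
$\Bbbk$. Paths in a quiver are directed, and $x$ \emph{reaches} $y$ if there is a
path, possibly trivial, from $x$ to $y$. Two vertices are \emph{incomparable} if
neither reaches the other. A \emph{line} is a subquiver of type $\tA$, with any
orientation. The diagram $\tD_n$, $n\ge4$, consists of the chain $1,2,\dots,n-2$
and the two \emph{leaves} $n-1$ and $n$, both joined to the \emph{branch vertex}
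$b=n-2$. Its \emph{arms} are the three components left after removing $b$.

\subsection{The category of arcs}

Label the vertices of a once-punctured $n$-gon counterclockwise by
$\mathbb{Z}/n$. An \emph{arc} $M_{a,c}$ is determined by a counterclockwise
boundary path, from an \emph{initial} vertex $a$ to a \emph{terminal} vertex $c$,
with between $2$ and $n$ edges. The number of edges is the \emph{length} of the
arc. An arc of length less than $n$ is a \emph{chord}, drawn as an interior curve
homotopic to its boundary path. An arc of length $n$ is a \emph{radius}. It is
drawn from $a=c$ to the puncture, and it carries in addition one of two tags.

The crossing number $e(\gamma,\gamma')$ of two arcs is their least possible number
of interior intersections, except that two radii cross, once, precisely when both
their vertices and their tags differ. Let $\gamma^+$ be the arc $\gamma$ rotated
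one step counterclockwise, with its tag changed if it is a radius. Every chord
$\gamma$ crosses $\gamma^+$.

An \emph{elementary move} is a pair of arcs of the form $M_{a,c}\to M_{a,c+1}$,
where the length increases by one, or $M_{a,c}\to M_{a+1,c}$, where it decreases
by one. Radii may have either tag. The move turns the arc counterclockwise about
the endpoint that stays fixed, which we call the \emph{pivot}. The pivot is the
only boundary vertex that the two arcs share. The additive category $\CC$ of
\cite{Sch} has the arcs as indecomposable objects, and its morphisms are linear
combinations of sequences of elementary moves, taken modulo mesh relations.

A \emph{triangulation} $T=\{\tau_1,\dots,\tau_n\}$ is a maximal collection of arcs
no two of which cross. We write $Q_T$ for its usual adjacency quiver, oriented as
in \cite{BSS}: along an arrow $x\to y$, the arc $\tau_x$ turns clockwise to
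$\tau_y$. Let $\CC/T$ be the quotient of $\CC$ by the morphisms factoring through
sums of arcs of $T$, and let $P(x)$ denote the indecomposable projective
representation at $x$. As in \cite{BSS}, the starting point is the following
result.

\begin{theorem}[\cite{Sch,BMR}]\label{thm:model}
If $Q=Q_T$ is a Dynkin quiver of type $\tD_n$, then
$\Hom_\CC(\bigoplus_x\tau_x^+,-)$ induces a $\Bbbk$-linear equivalence
$\varphi_T\colon\CC/T\to\rep Q$. It matches the arcs $\gamma\notin T$ bijectively
with the isomorphism classes of indecomposable representations, and
\[
\varphi_T(\tau_x^+)\cong P(x),\qquad \dim\varphi_T(\gamma)_x=e(\gamma,\tau_x).
\]
\end{theorem}

\subsection{Socle-projective modules}

A module $M$ over the incidence algebra $\Bbbk\PP$ of a finite poset $\PP$ is a
functor from $\PP$ to vector spaces. We write $M_{yx}\colon M_x\to M_y$ for its
value on a relation $x\preceq y$. The modules with projective socle form the full
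subcategory $\md_{sp}(\Bbbk\PP)$. The following criterion underlies the peak
spaces of \cite{Sim}.

\begin{lemma}\label{lem:socle}
A module $M$ has projective socle if and only if, for every $x$, the map
$(M_{zx})_z\colon M_x\to\bigoplus_zM_z$ is injective, where $z$ runs through the
maximal elements with $z\succeq x$.
\end{lemma}

\begin{proof}
The simple module $S(x)$ is projective exactly when $x$ is maximal. The kernels
of the given maps form a submodule of $M$ that vanishes at the maximal elements
and contains every copy of $S(x)$ in $M$ with $x$ not maximal. So it is nonzero if
and only if such a copy exists.
\end{proof}

\subsection{Representations of Dynkin quivers}

We use two classical facts about a Dynkin quiver $Q$; see \cite{Gab,BGP,ASS}.
\begin{itemize}
\item[(Q1)] If $C$ and $N$ are indecomposable representations, then
$\Hom(C,N)=0$ or $\Ext^1(C,N)=0$.
\item[(Q2)] The dimension vector $d$ of an indecomposable representation is a
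positive root. In type $\tD_n$ its entries are at most $2$. If $d_x=2$, then
$x\le b$, we have $d_y=2$ for $x\le y\le b$, and $d$ is nonzero at all three
neighbours of $b$.
\end{itemize}
To see (Q1), recall that $C$ and $N$ are preprojective. Apply the
Auslander--Reiten translation to both until one of them is projective; this
changes neither space. If $C$ is then projective, $\Ext^1$ vanishes. If only $N$
is, $\Hom$ vanishes, because the image of a map $C\to N$ is projective and splits
off $C$.

For a representation $N$, let $N_{yx}$ be the composite along the path from $x$
to $y$, when there is one.

\begin{lemma}\label{lem:rank}
Let $N$ be an indecomposable representation of a Dynkin quiver, let $x$ be a
vertex and let $Y$ be a set of pairwise incomparable vertices.
\begin{enumerate}
\item[(1)] If $x$ reaches every $y\in Y$, then
$(N_{yx})_y\colon N_x\to\bigoplus_{y\in Y}N_y$ is injective or surjective.
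\item[(2)] If every $y\in Y$ reaches $x$, then
$(N_{xy})_y\colon\bigoplus_{y\in Y}N_y\to N_x$ is injective or surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subrepresentations $P(y)\subseteq P(x)$, $y\in Y$, have disjoint supports,
since two elements of $Y$ reaching a vertex $w$ would both lie on the unique path
from $x$ to $w$. The quotient $C=P(x)/\bigoplus_yP(y)$ is zero or has simple top,
so it is zero or indecomposable. Now apply (Q1) to the exact sequence
\[
0\to\Hom(C,N)\to N_x\to\bigoplus_{y\in Y}N_y\to\Ext^1(C,N)\to0.
\]

(2) Apply (1) to the dual representation of the opposite quiver.
\end{proof}

\section{Posets of type $\mathbb{D}$}\label{sec:posets}

\subsection{Alien arrows}

A quiver $Q$ of type $\tD_n$ is \emph{admissible} unless exactly one arrow starts
at $b$ and this arrow ends at a leaf. Its two \emph{$\tA$-subquivers} are the lines
obtained by deleting one leaf.

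\begin{definition}[{\cite[Definition 3.5]{SS}, \cite[Definition 3.4]{BSS}}]
\label{def:QF}
A set $G$ of new arrows on a line $S$ is an \emph{alien set} if, for every arrow
$s\to t$ of $G$,
\begin{itemize}
\item[(a)] $s$ and $t$ reach, in $S$, a common sink of $S$;
\item[(b)] $t$ is not a source of $S$ with two neighbours in $S$;
\item[(c)] there is no other path from $s$ to $t$ in $S\cup G$;
\end{itemize}
and if (d) $S\cup G$ is acyclic. For an admissible quiver $Q$ we consider sets $F$
of new arrows, called \emph{alien arrows}, such that
\begin{itemize}
\item[(i)] $F$ has no arrow between the two leaves, and it restricts to an alien
set on both $\tA$-subquivers;
\item[(ii)] if $\ell$ is a leaf and $\ell\to b$ is the only arrow of $Q$ ending at
$b$, then $\ell$ is not the target of an alien arrow;
\item[(iii)] $Q^F=Q\cup F$ is acyclic.
\end{itemize}
The poset \emph{associated with} $Q^F$ is the set of vertices, with $x\preceq y$
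when $Q^F$ has a path from $x$ to $y$.
\end{definition}

From now on we fix such $Q$ and $F$, with associated poset $\PP$. The posets of
type $\tD$ in the main theorem of \cite{BSS} are given in this form. They are also
required not to be of type $\tA$, which we shall not need. The words ``reach'',
``incomparable'' and ``sink'' refer to $Q$ unless stated otherwise, and $U(x)$ is
the set of sinks that $x$ reaches.

\begin{lemma}\label{lem:alien}
Let $\alpha\colon s\to t$ be an alien arrow. Then $s$ and $t$ are incomparable in
$Q$, and there is a sink $z_\alpha$ with $U(t)=\{z_\alpha\}\subseteq U(s)$.
\end{lemma}

\begin{proof}
By (i), some $\tA$-subquiver $S$ contains $s$ and $t$. By (c) and (d) they are
incomparable in $S$, hence in $Q$. So (a) gives a line
\[
s\to\cdots\to z\leftarrow\cdots\leftarrow t
\]
in $S$ with $s,t\ne z$. An arrow of $Q$ starting at $z$ would end at the deleted
leaf and be the only arrow starting at $z=b$, which admissibility forbids. Thus $z$
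is a sink of $Q$.

Suppose that $t$ reaches another sink. Then an arrow $v\to w$ branches off the
path from $t$ to $z$ at a vertex $v\neq z$. If $v=t$, adding this arrow to the line
above gives a line with at least four vertices. Such a line cannot contain both
leaves, so it lies in an $\tA$-subquiver, where $t$ violates (b). If $v\ne t$, then
$v$ has one incoming and two outgoing arrows, so $v=b$. The arm containing $z$
also contains $s$, so the other two arms are the leaves. Hence $t$ is a leaf and
$t\to b$ is the only arrow ending at $b$, against (ii).
\end{proof}

\subsection{The image of restriction}

Let $\res\colon\md(\Bbbk\PP)\to\rep Q$ be the functor that retains the spaces of a
module and its maps along the arrows of $Q$. Let $\mathcal D$ be the full
subcategory of $\rep Q$ formed by the representations $N$ such that
\begin{itemize}
\item[(S)] $\iota_x=(N_{zx})_z\colon N_x\to\bigoplus_{z\in U(x)}N_z$ is injective
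for every vertex $x$;
\item[(I)] $\im N_{z_\alpha s}\subseteq\im N_{z_\alpha t}$ for every alien arrow
$\alpha\colon s\to t$.
\end{itemize}
It is closed under isomorphisms, direct sums and direct summands.

\begin{proposition}\label{prop:res}
Each $N\in\mathcal D$ is the restriction of exactly one $\Bbbk\PP$-module, and
$\res$ is an isomorphism of categories from $\md_{sp}(\Bbbk\PP)$ onto $\mathcal D$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:alien}, no alien arrow starts at a sink, and $x\preceq y$ implies
$U(y)\subseteq U(x)$. Hence the maximal elements of $\PP$ above $x$ are exactly the
elements of $U(x)$. Moreover, for any $N\in\rep Q$, the spaces
$V_x=\bigoplus_{z\in U(x)}N_z$ and the coordinate projections between them form a
$\Bbbk\PP$-module $V$, and $\iota\colon N\to\res V$ is a morphism.

If $\res M=N$, then $\iota\colon M\to V$ is $\Bbbk\PP$-linear because
$M_{zy}M_{yx}=M_{zx}$. By Lemma \ref{lem:socle}, such an $M$ is socle-projective
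if and only if $N$ satisfies (S).

Assume (S), and regard each $N_x$ as a subspace of $V_x$. By the previous
paragraph, a module restricting to $N$ must be the submodule of $V$ formed by these
subspaces. So it is unique, and it exists if and only if the subspaces are stable
under the alien arrows. Since $V_t=N_{z_\alpha}$ for $\alpha\colon s\to t$, this
is condition (I).

Finally, a morphism $f\colon N\to N'$ in $\mathcal D$ extends to the
$\Bbbk\PP$-linear map $V\to V'$ with components $\bigoplus_{z\in U(x)}f_z$. Thus $f$
is itself $\Bbbk\PP$-linear.
\end{proof}

\begin{proposition}\label{prop:num}
An indecomposable representation $N$ of $Q$ with dimension vector $d$ lies in
$\mathcal D$ if and only if
\begin{align}
&d_x\le\textstyle\sum_{z\in U(x)}d_z
  &&\text{for every vertex }x,\label{eq:S}\\
&d_s=0\ \text{ or }\ d_t\ge d_{z_\alpha}
  &&\text{for every alien arrow }\alpha\colon s\to t.\label{eq:I}
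\end{align}
\end{proposition}

\begin{proof}
Distinct sinks are incomparable, so (S) is equivalent to \eqref{eq:S} by
Lemma \ref{lem:rank}(1). Assume (S), and let $\alpha\colon s\to t$ be an alien
arrow. By Lemmas \ref{lem:alien} and \ref{lem:rank}(2), the map
$N_s\oplus N_t\to N_{z_\alpha}$ has rank $\min(d_s+d_t,d_{z_\alpha})$. Its
restriction to $N_t$ is $\iota_t$, which has rank $d_t$. So the inclusion in (I)
holds if and only if $\min(d_s+d_t,d_{z_\alpha})\le d_t$, and this is \eqref{eq:I}.
\end{proof}

\begin{remark}
Type $\tD$ enters these two propositions only through Lemma \ref{lem:alien}. They
hold for every Dynkin quiver $Q$, including those of type $\mathbb E$, and every
$F$ such that $Q^F$ is acyclic and the conclusion of that lemma is true.
\end{remark}

\section{The categorical equivalence}\label{sec:equiv}

Let $T$ be any triangulation with $Q_T=Q$. We first recall the arcs singled out in
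\cite[Section 4]{BSS}, and then show that they are the arcs whose crossing numbers
satisfy \eqref{eq:S} and \eqref{eq:I}.

\subsection{Fans}

\begin{definition}\label{def:fan}
Call a set $\Sigma\subseteq T$ of at least two arcs a \emph{prefan} if either
\begin{itemize}
\item[(a)] its arcs have exactly one boundary vertex $v$ in common, and it does
not contain both radii at $v$; or
\item[(b)] it is a triangle, formed by a radius at some vertex $a$, the chord
$M_{a,a-1}$ and a radius at $a-1$.
\end{itemize}
A \emph{fan} is a prefan that is maximal under inclusion. It is totally ordered,
by clockwise rotation about $v$ in case (a) and as listed in case (b). Its last
element is its \emph{peak-arc} $\tau_\Sigma$.
\end{definition}

\begin{lemma}\label{lem:fans}
The fans of $T$, with their orders, are the maximal paths of $Q$.
\end{lemma}

\begin{proof}
We identify the vertices of $Q$ with the arcs of $T$.

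\emph{Step 1: arrows are elementary moves.} For an arrow $x\to y$, the inclusion
$P(y)\to P(x)$ is irreducible, since $P(y)$ is a summand of the radical of $P(x)$.
By Theorem \ref{thm:model} it comes from a linear combination of sequences of
elementary moves from $\tau_y^+$ to $\tau_x^+$. A move joins distinct arcs, so
$\varphi_T$ sends it into the radical of $\rep Q$. An irreducible map is not in the
square of the radical, so one of the sequences is a single move. Rotating back, we
get an elementary move $\tau_y\to\tau_x$. Thus the lengths of neighbours differ by
one, and
\begin{equation}\label{eq:pivot}
\parbox{0.8\textwidth}{an arrow points to the shorter of its two arcs if the pivot
is their initial vertex, and to the longer one if the pivot is their terminal
vertex.}
\end{equation}

\emph{Step 2: the arcs are nested.} The possible shorter neighbours of $M_{a,c}$
are $M_{a,c-1}$ and $M_{a+1,c}$, and the possible longer ones are $M_{a-1,c}$ and
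$M_{a,c+1}$. When these are chords, each pair has the form $\gamma,\gamma^+$ and
therefore crosses. If $M_{a,c}$ has length $n-1$, the longer candidates are four
radii, and among any three of them two cross. So an arc of $T$ has at most one
shorter neighbour and at most one longer neighbour, except that a chord of length
$n-1$ may have two longer ones.

It follows that $\tau_b$ has length $n-1$, and that its neighbours are one shorter
chord and two radii $\rho,\rho'$, which have no other neighbours. Along the third
arm, the only longer neighbour of each arc is the preceding one, so the length
drops at every step. Hence along each of the two lines $T\setminus\{\rho\}$ and
$T\setminus\{\rho'\}$ the boundary paths are nested, growing by one edge at a time.

\emph{Step 3: paths and prefans.} Let $L$ be one of these two lines. By
\eqref{eq:pivot}, two consecutive arrows of $L$ form a path if and only if they
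have the same pivot. So every nontrivial path in $L$ is a prefan of type (a).
Conversely, a prefan of type (a) at $v$ does not contain both $\rho$ and $\rho'$,
so it lies in such a line $L$. Since the boundary paths are nested, the arcs of
$L$ with endpoint $v$ are consecutive. All pivots between them equal $v$, so they
form a path.

The only line containing both radii is $\rho,\tau_b,\rho'$. By \eqref{eq:pivot} it
is a path if and only if its two pivots differ, that is, if and only if it is a
prefan of type (b). No other prefan of type (b) is possible, as $T$ has only two
radii.

Thus every nontrivial path is a prefan and every prefan lies in a path, so the two
families have the same maximal members. The orders agree because each arrow is a
clockwise rotation about its pivot.
\end{proof}

\subsection{The category $(\CC/T)_F$}

If $\tau_b$ has different immediate successors in two fans, let $T_\Box$ be the set
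of arcs $\tau$ such that $\tau\le\tau_b$ in some fan. Otherwise let
$T_\Box=\varnothing$.

\begin{definition}\label{def:sp}
Let $\gamma\notin T$ be an arc.
\begin{enumerate}
\item[(1)] It is a \emph{$\star$-arc} if every $\tau\in T$ that it crosses lies in
a fan $\Sigma$ with $e(\gamma,\tau_\Sigma)\ge e(\gamma,\tau)$ when
$\tau\notin T_\Box$, and with $e(\gamma,\tau_\Sigma)\ne0$ when $\tau\in T_\Box$.
\item[(2)] It is \emph{frozen} by an alien arrow $s\to t$ if
$e(\gamma,\tau_s)\neq0$ and $e(\gamma,\tau_t)<e(\gamma,\tau_z)$ for some
$z\in U(s)\cap U(t)$.
\item[(3)] It is an \emph{sp-arc} if it is a $\star$-arc frozen by no alien arrow.
\end{enumerate}
The direct sums of sp-arcs form a full subcategory $(\CC/T)_F$ of $\CC/T$.
\end{definition}

\begin{lemma}\label{lem:sp}
An arc $\gamma\notin T$ is an sp-arc if and only if the numbers
$d_x=e(\gamma,\tau_x)$ satisfy \eqref{eq:S} and \eqref{eq:I}.
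\end{lemma}

\begin{proof}
By Lemma \ref{lem:alien}, condition \eqref{eq:I} says that no alien arrow freezes
$\gamma$. We show that \eqref{eq:S} characterizes the $\star$-arcs.

Let $B$ be the set of vertices reaching $b$ if at least two arrows start at $b$,
and let $B=\varnothing$ otherwise. Every path extends to a maximal one, so
Lemma \ref{lem:fans} shows that $T_\Box=\{\tau_x:x\in B\}$, and that the fans
through $\tau_x$ have as peak-arcs the $\tau_z$ with $z\in U(x)$. Hence $\gamma$ is
a $\star$-arc if and only if, for all $x$,
\begin{equation}\label{eq:star}
\max_{z\in U(x)}d_z\ \ge\
\begin{cases}d_x&\text{if }x\notin B,\\ \min(d_x,1)&\text{if }x\in B.\end{cases}
\end{equation}
Both \eqref{eq:S} and \eqref{eq:star} imply that every vertex in the support of
$d$ reaches a sink in the support, so we may assume this. Then both hold at every
$x$ with $d_x\le1$. By Theorem \ref{thm:model} we can apply (Q2) to $d$, and it
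remains to compare the two conditions at a vertex $x$ with $d_x=2$.

If $x\in B$, then \eqref{eq:star} holds at $x$ by our assumption. Two arrows start
at $b$. Their targets lie in the support by (Q2), so they reach sinks in the
support. These sinks lie in different arms and belong to $U(x)$, so \eqref{eq:S}
holds at $x$ too.

Let $x\notin B$. If $|U(x)|=1$, the two inequalities at $x$ are identical.
Otherwise $x$ reaches a vertex with two outgoing arrows. That vertex is not $b$, so
it is a source, and hence it is $x$. Thus $x<b$ and $x\to x+1$ is an arrow; extend
it to a path ending at a sink $z$. This path does not continue from $b$ to a leaf,
for then admissibility would give a second arrow starting at $b$, and $x$ would be
in $B$. Hence $x<z\le b$. By (Q2) we have $d_z=2$, and both inequalities hold at
$x$.
\end{proof}

\subsection{The functor $\Theta$}

\begin{theorem}[{\cite[Theorem 4.17]{BSS}}]\label{main}
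Let $\PP$ be associated with $Q^F$ as in Definition \ref{def:QF}, and let $T$ be a
triangulation with $Q_T=Q$. For each sp-arc $\gamma$, exactly one
$\Bbbk\PP$-module $\Theta(\gamma)$ restricts to $\varphi_T(\gamma)$. This
assignment extends to a $\Bbbk$-linear equivalence
\[
\Theta\colon(\CC/T)_F\longrightarrow\md_{sp}(\Bbbk\PP).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sp} and Proposition \ref{prop:num}, an arc $\gamma\notin T$ is an
sp-arc if and only if $\varphi_T(\gamma)\in\mathcal D$. As $\mathcal D$ is closed
under isomorphisms, sums and summands, $\varphi_T$ restricts to a $\Bbbk$-linear
equivalence $(\CC/T)_F\to\mathcal D$. Let $\Theta$ be its composite with the inverse
of the isomorphism $\res\colon\md_{sp}(\Bbbk\PP)\to\mathcal D$ of
Proposition \ref{prop:res}. The same proposition gives the uniqueness of
$\Theta(\gamma)$.
\end{proof}

\begin{example}
Let $Q$ have the arrows $1\to2\leftarrow3\leftarrow4\leftarrow5$ and $6\to5\to7$,
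and let $F=\{6\to1\}$. Conditions \eqref{eq:S} and \eqref{eq:I} read
\[
d_1,d_3,d_4\le d_2,\qquad d_5,d_6\le d_2+d_7,\qquad
d_6=0\ \text{ or }\ d_1\ge d_2.
\]
Among the positive roots with entries at most $1$, there are twelve solutions with
$d_2=1$ and three with $d_2=0$. The only other positive root that is a solution is
$(1,1,1,1,2,1,1)$. This recovers the sixteen sp-arcs of \cite[Example 4.21]{BSS}.
\end{example}

\end{document}
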